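\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\varepsilon}

\title[Finite index CMC hypersurfaces in dimension six]{Finite index constant mean curvature hypersurfaces in dimension six: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of I. Miranda: in a six-dimensional product of a Euclidean space with a closed manifold of non-negative sectional curvature, complete non-minimal CMC hypersurfaces of finite index are compact. The proof applies the formulas of Bochner, Gauss and Codazzi to a single harmonic function. It uses no stable Bernstein theorem, curvature estimate, $\mu$-bubble or topological information, and it works in every six-manifold with non-negative sectional curvature and bounded geometry.
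\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hypersurfaces of constant mean curvature (CMC) are the critical points of the isoperimetric problem. For a two-sided CMC hypersurface $M$ immersed in a Riemannian manifold $X$, with unit normal $\nu$ and second fundamental form $A$, the second variation is the quadratic form
\[
Q(\phi)=\int_M |\nabla\phi|^2-V\phi^2,\qquad V:=|A|^2+\Ric_X(\nu,\nu).
\]
The hypersurface has \textit{finite index} if the subspaces of $C_0^\infty(M)$ on which $Q$ is negative definite have bounded dimension. Imposing the volume constraint $\int_M\phi=0$ lowers these dimensions by at most one, so it leads to the same notion.

M. P. do Carmo \cite{doCarmo} asked whether stability forces a complete non-compact CMC hypersurface of Euclidean space to be minimal. Our purpose is to give an elementary proof of the following answer in dimension six, which is the main theorem of I. Miranda \cite{Miranda}.

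\begin{main}[\cite{Miranda}, Theorem A]\label{thmA}
Let $X=N^k\times\mathbb{R}^{6-k}$ be a Riemannian product, where $0\le k\le 6$ and $N$ is closed with non-negative sectional curvature. If $M$ is a complete CMC hypersurface of finite index immersed in $X$, then $M$ is minimal or compact.
\end{main}

The symmetries of $X$ play no role in our argument. We say that a complete manifold has \textit{bounded geometry} if it has bounded sectional curvature and positive injectivity radius. What we prove is the following.

\begin{main}\label{thmB}
Let $X$ be a six-dimensional Riemannian manifold with non-negative sectional curvature, and let $M$ be a complete, non-minimal CMC hypersurface of finite index immersed in $X$. Then $M$ has finite volume. If $X$ has bounded geometry, then $M$ is compact.
\end{main}

Besides Theorem \ref{thmA}, this contains Theorems 6.3 and 6.4 of \cite{Miranda}, where compactness is obtained under additional hypotheses on the topology of $M$ or on the volume growth of $X$.

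\subsection{Main ideas}

For a hypersurface of dimension $n$ with mean curvature $H=\tr A$, and a unit tangent vector $e$, one has
\[
|A|^2+H\langle Ae,e\rangle-|Ae|^2\ge \frac{5-n}{4}H^2 .
\]
The positivity of the right-hand side drives the compactness theorem of X. Cheng \cite{Cheng} for $n=3,4$, and it is lost when $n=5$. In that dimension, however, the left-hand side still controls $|E|^2$, where $E$ is the difference between $A$ and the operator with eigenvalue $-H$ on $e$ and $H/2$ on $e^\perp$. We show that stability forces $E$ to be small on average, and that the Codazzi equation does not allow this when the volume is infinite.

There are three steps. First, outside a compact set, we construct a harmonic function $u$ with $|\nabla u|\in L^{1+\eps}$ for all $\eps\in(0,1)$. Its flux $F$ can vanish only if $M$ has finite volume. Second, we take $e=\nabla u/|\nabla u|$ and deduce from stability and Bochner's formula that
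\[
\int |\nabla u|^{1+\eps}|E|^2\qquad\text{and}\qquad \eps\int|\nabla u|^{\eps-1}|\nabla^2u|^2
\]
stay bounded as $\eps\to0$. Third, we write down a vector field that tends to $\frac{3H}{2}\nabla u$ as $\eps\to0$. By the Codazzi equation and the second step, its divergence is $O(\sqrt\eps)$ in $L^1$. Hence $HF=0$.

\subsection{Related works}

Do Carmo's question was answered in ambient dimension three by A. da Silveira \cite{Silveira} and by F. L\'opez and A. Ros \cite{LopezRos}, and in dimensions four and five by X. Cheng \cite{Cheng} and by M. F. Elbert, B. Nelli and H. Rosenberg \cite{ENR}. J. Chen, H. Hong and H. Li \cite{CHL} settled the case of $\mathbb{R}^6$ with $\mu$-bubbles.

The proof of Theorem \ref{thmA} in \cite{Miranda} first passes to a stable limit hypersurface of bounded curvature, using L. Mazet's stable Bernstein theorem \cite{Mazet}. It then combines a one-end theorem \cite{CCZ}, $\mu$-bubbles, a spectral Bishop--Gromov theorem and Buser's inequality. None of these ingredients is needed here.

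The work closest in method to ours is that of Z. Wang \cite{Wang}, who treats the simply connected space forms of dimension at most seven. Following the Green function approach to the stable Bernstein problem in \cite{CCMMR} and \cite{HLW}, that paper combines stability with Bochner and Codazzi identities and reaches a contradiction with the flux of a Green function. This general scheme is therefore not new. The proof in \cite{Wang} obtains a curvature bound from the stable Bernstein theorem of H. Hong, H. Li and G. Wang \cite{HLW}, and then uses Simons' identity in constant curvature and a rational combination of eight integral identities. In another direction, G. Niu \cite{Niu} treats properly embedded hypersurfaces of Euclidean spaces of any dimension, also by proving that the volume is finite.

Our first two steps adapt classical tools. The harmonic function is constructed as in the work of P. Li and L.-F. Tam \cite{LiTam}, and its integrability is in the spirit of the decay estimates of P. Li and J. Wang \cite{LiWang}. Testing stability against the gradient of a harmonic function goes back to R. Schoen and S.-T. Yau \cite{SY}; see \cite{CCZ} for CMC hypersurfaces and \cite{PV} for other powers of the gradient. To our knowledge, the new points are the use of the remainder $E$ as the exponent tends to one, and the vector field of Lemma \ref{field}.

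\subsection{Structure of the paper}

Section \ref{sec:harmonic} constructs the harmonic function, and Section \ref{sec:estimate} proves the integral estimate. In Section \ref{sec:proof} we apply the Codazzi equation and prove Theorems \ref{thmA} and \ref{thmB}. Only textbook Riemannian geometry and linear elliptic theory are used without proof.

\section{A harmonic function on finite index CMC hypersurfaces}\label{sec:harmonic}

The goal of this section is Proposition \ref{harmonic}. We begin with the conventions.

\subsection{Notation and cutoff functions}\label{sec:setting}

Hypersurfaces are smooth, connected and without boundary, and carry the induced metric. (Connectedness is no restriction in our theorems. When $V>0$, each compact component supports a negative direction of $Q$, so there are finitely many of them.) A non-minimal CMC hypersurface is two-sided, since its mean curvature vector never vanishes. We set $A=\overline\nabla\nu$, where $\overline\nabla$ is the connection of $X$, and choose $\nu$ so that $H=\tr A>0$. Symmetric two-tensors are identified with self-adjoint operators, and $|\cdot|$ is the Frobenius norm.

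Until the end of Section \ref{sec:flux} we assume that \textit{$X^6$ has non-negative sectional curvature, and $M$ is a complete, non-compact CMC hypersurface of finite index immersed in $X$, with $H>0$.} In particular,
\[
V\ge|A|^2\ge H^2/5.
\]

As in \cite{FC}, there is a non-empty compact domain $K\subset M$ with smooth boundary such that $U:=M\setminus K$ satisfies
\begin{equation}\label{stability}
\int_U V\phi^2\le\int_U|\nabla\phi|^2
\end{equation}
for all $\phi\in C_0^\infty(U)$. Otherwise we could choose, one after another, infinitely many functions with disjoint supports and $Q<0$. By approximation, \eqref{stability} also holds for Lipschitz functions with compact support in $U$.

Fix a smooth function $\chi:M\to[0,1]$ that vanishes near $K$ and equals $1$ outside a compact set. The support $T$ of $\nabla\chi$ is a compact subset of $U$. Fix $o\in M$ and set
\[
\eta_R:=\chi\cdot\min\big\{1,\,(2-d_M(o,\cdot)/R)_+\big\}.
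\]
We always take $R$ so large that $B_R(o)$ contains the closure of $\{\chi<1\}$. Since $M$ is complete, $\eta_R$ is Lipschitz with compact support in $U$. Moreover, $\eta_R=\chi$ near $T$, $|\nabla\eta_R|\le\chi^2/R$ almost everywhere outside $T$, and $\eta_R$ increases to $\chi$ as $R\to\infty$.

Throughout, $\eps\in(0,1)$ and $q:=1+\eps$.

\subsection{Integrability and flux}

Let $\mathbf n$ be the unit normal of $\partial K$ that points into $K$.

\begin{prop}\label{harmonic}
There is a harmonic function $u\in C^\infty(\overline U)$ with the following properties.
\begin{enumerate}
\item $\int_U|\nabla u|^{1+\eps}<\infty$ for every $\eps\in(0,1)$.
\item If the flux $F:=\int_{\partial K}\partial_{\mathbf n}u$ vanishes, then $M$ has finite volume.
\end{enumerate}
\end{prop}

\begin{proof}
Take an increasing exhaustion of $M$ by smooth precompact open sets $\Omega_j\supset K$. Let $u_j$ be harmonic in $\Omega_j\setminus K$, with $u_j=1$ on $\partial K$ and $u_j=0$ on $\partial\Omega_j$, and extend it by zero outside $\Omega_j$. The maximum principle gives $0\le u_j\le u_{j+1}\le1$. By elliptic estimates, $u_j$ converges smoothly on compact subsets of $\overline U$ to a harmonic function $u$ with $u=1$ on $\partial K$. Every component of $U$ has non-empty boundary contained in $\partial K$, so $0<u\le1$. The fluxes $F_j:=\int_{\partial K}\partial_{\mathbf n}u_j$ are non-negative and converge to $F$.

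Put $t=1/j$. The divergence theorem for $\big((u_j+t)^\eps-t^\eps\big)\nabla u_j$ on $\Omega_j\setminus K$ gives
\begin{equation}\label{energy}
\eps\int_U(u_j+t)^{q-2}|\nabla u_j|^2=\big((1+t)^\eps-t^\eps\big)F_j\le F_j .
\end{equation}
The Lipschitz function $v_j:=(u_j+t)^{q/2}-t^{q/2}$ takes values in $[0,1]$, vanishes outside $\Omega_j$, and satisfies $|\nabla v_j|^2\le(u_j+t)^{q-2}|\nabla u_j|^2$. Thus \eqref{stability} with $\phi=\chi v_j$ yields
\begin{equation}\label{mass}
\frac{H^2}{5}\int_U\chi^2v_j^2\le 2\int_U|\nabla\chi|^2+\frac{2F_j}{\eps}.
\end{equation}
Let $j\to\infty$ in \eqref{energy} and \eqref{mass}. By Fatou's lemma, and since $\chi=1$ outside a compact set, both $u^{q-2}|\nabla u|^2$ and $u^q$ are integrable on $U$. Considering separately the points where $|\nabla u|\le u$ and those where $|\nabla u|>u$, we see that
\[
|\nabla u|^q\le u^q+u^{q-2}|\nabla u|^2 .
\]
This proves (1).

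The function $u$ attains its maximum at every point of $\partial K$, so $\partial_{\mathbf n}u\ge0$ there. If $F=0$, then $\partial_{\mathbf n}u\equiv0$, and Hopf's boundary point lemma gives $u\equiv1$ on each component of $U$. Since $u^q$ is integrable, (2) follows.
\end{proof}

The divergence theorem for $(\chi^2-1)\nabla u$, which has compact support in $\overline U$, expresses the flux as
\begin{equation}\label{flux}
F=-\int_T\langle\nabla u,\nabla\chi^2\rangle .
\end{equation}

\section{An integral estimate from the stability inequality}\label{sec:estimate}

In this section we prove an estimate for $u$ that is uniform in $\eps$. Write $w:=|\nabla u|$. On the set $\{w>0\}$, define
\[
e:=\frac{\nabla u}{w},\qquad S:=\frac{\nabla^2u}{w},\qquad E:=A-\frac H2\,\mathrm{Id}+\frac{3H}{2}\,e\otimes e .
\]
Both $S$ and $E$ are symmetric and trace-free, and
\begin{equation}\label{basic}
\nabla w=w\,Se,\qquad Ee=Ae+He .
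\end{equation}
We set
\[
P_\eps:=w^{q}\big(\eps|S|^2+|E|^2+|\Ric_X(\nu,e)|\big)
\]
on $\{w>0\}$, and $P_\eps:=0$ on $\{w=0\}$.

\begin{prop}\label{estimate}
There is a constant $C$, independent of $\eps\in(0,1)$, such that
\[
\int_U\chi^2P_\eps\le C .
\]
\end{prop}

The proof needs two pointwise inequalities. First, a trace-free symmetric operator $L$ in dimension five satisfies
\begin{equation}\label{kato}
|Lz|^2\le\tfrac45|L|^2|z|^2\qquad\text{for every vector }z.
\end{equation}
Indeed, each eigenvalue $\mu$ is minus the sum of the other four, so $\mu^2\le4(|L|^2-\mu^2)$. The second is X. Cheng's inequality (\cite{Cheng}, Lemma 2.1) in dimension five, with the remainder retained.

\begin{lema}\label{gauss}
On $\{w>0\}$ we have
\[
V+\Ric_M(e,e)\ge\tfrac15|E|^2+|\Ric_X(\nu,e)| .
\]
\end{lema}

\begin{proof}
By the Gauss equation,
\[
V+\Ric_M(e,e)=B+|A|^2+H\langle Ae,e\rangle-|Ae|^2,
\]
where $B:=\Ric_X(\nu,\nu)+\Ric_X(e,e)-\sec_X(\nu\wedge e)$. Since $\sec_X\ge0$, both $\Ric_X(\nu,\nu)$ and $\Ric_X(e,e)$ are at most $B$. The Cauchy--Schwarz inequality for the non-negative form $\Ric_X$ then gives $|\Ric_X(\nu,e)|\le B$.

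Let $a:=\langle Ee,e\rangle$. From the definition of $E$ and $\tr E=0$ we obtain
\[
|A|^2=|E|^2-3Ha+2H^2,\qquad H\langle Ae,e\rangle=Ha-H^2,\qquad |Ae|^2=|Ee|^2-2Ha+H^2 .
\]
Hence $|A|^2+H\langle Ae,e\rangle-|Ae|^2=|E|^2-|Ee|^2$, which is at least $\frac15|E|^2$ by \eqref{kato}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{estimate}]
Let $\eta=\eta_R$. To deal with the critical points of $u$, we use the smooth function $f:=(w^2+t)^{1/2}$, where $t>0$. Since $f\nabla f=\nabla^2u(\nabla u)$, inequality \eqref{kato} gives
\begin{equation}\label{katof}
|\nabla f|^2\le\tfrac45|\nabla^2u|^2 .
\end{equation}
Bochner's formula reads $\Div(f\nabla f)=|\nabla^2u|^2+\Ric_M(\nabla u,\nabla u)$. We multiply it by $\eta^2f^{q-2}$ and integrate by parts:
\[
\int_U\eta^2f^{q-2}\Big(|\nabla^2u|^2-(2-q)|\nabla f|^2+\Ric_M(\nabla u,\nabla u)\Big)=-2\int_U\eta f^{\eps}\langle\nabla f,\nabla\eta\rangle .
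\]
Since $Vw^2\le Vf^2$, the stability inequality \eqref{stability} with $\phi=\eta f^{q/2}$ gives
\[
\int_U\eta^2f^{q-2}\Big(Vw^2-\frac{q^2}{4}|\nabla f|^2\Big)\le\int_U f^q|\nabla\eta|^2+q\int_U\eta f^{\eps}\langle\nabla f,\nabla\eta\rangle .
\]
We add these two relations and use \eqref{katof}, together with $|q-2|\le1$ and
\[
1-\frac45\Big(2-q+\frac{q^2}{4}\Big)=\frac{(q-1)(3-q)}{5}\ge\frac\eps5 .
\]
The result is
\[
\int_U\eta^2f^{q-2}\Big(\frac\eps5|\nabla^2u|^2+Vw^2+\Ric_M(\nabla u,\nabla u)\Big)\le\int_U \Big(f^q|\nabla\eta|^2+\eta f^\eps|\nabla^2u||\nabla\eta|\Big).
\]
By Lemma \ref{gauss}, the integrand on the left is non-negative, and its limit as $t\to0$ is at least $\frac15\eta^2P_\eps$. Fatou's lemma on the left and dominated convergence on the right give
\begin{equation}\label{cacc}
\frac15\int_U\eta^2P_\eps\le\int_U \Big(w^q|\nabla\eta|^2+\eta w^\eps|\nabla^2u||\nabla\eta|\Big)<\infty .
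\end{equation}

The contribution of the compact set $T$ to the right-hand side is at most
\[
C_0:=\int_T\Big((1+w)^2|\nabla\chi|^2+(1+w)|\nabla^2u||\nabla\chi|\Big),
\]
which depends on neither $\eps$ nor $R$. Outside $T$ we have $|\nabla\eta|\le1/R$, and Young's inequality gives
\[
\eta w^\eps|\nabla^2u||\nabla\eta|\le\frac1{10}\eta^2P_\eps+\frac{5}{2\eps R^2}\,w^q .
\]
Therefore \eqref{cacc} implies
\[
\frac1{10}\int_U\eta_R^2P_\eps\le C_0+\Big(1+\frac5{2\eps}\Big)\frac1{R^2}\int_Uw^q .
\]
The last integral is finite by Proposition \ref{harmonic}. Letting $R\to\infty$ with $\eps$ fixed proves the claim with $C=10C_0$.
\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}\label{sec:proof}

We now use the Codazzi equation to show that $u$ has no flux, and then deduce the two theorems.

\subsection{The Codazzi equation and the flux}\label{sec:flux}

\begin{prop}\label{zeroflux}
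The flux $F$ of $u$ is zero.
\end{prop}

The proof rests on the following computation.

\begin{lema}\label{field}
The vector field
\[
Z_\eps:=w^\eps\Big(\frac{3H}{2}\nabla u+\eps\,(A\nabla u+H\nabla u)\Big)
\]
is of class $C^1$ on $U$, and it satisfies
\[
|\Div Z_\eps|\le\sqrt\eps\,P_\eps,\qquad |Z_\eps|\le P_\eps+\Big(1+\frac{3H}{2}\Big)w^q .
\]
\end{lema}

\begin{proof}
The map $z\mapsto|z|^\eps z$ is $C^1$ on $\mathbb R^5$, and its differential vanishes at the origin. Hence $Y:=w^\eps\nabla u$ and $Z_\eps$ are $C^1$, and they vanish to first order where $w=0$. It remains to consider points where $w>0$. There, \eqref{basic} and $\Delta u=0$ give
\begin{equation}\label{div1}
\Div Y=\eps w^q\langle Se,e\rangle .
\end{equation}
Since $H$ is constant, the traced Codazzi equation reads $\Div A=\Ric_X(\nu,\cdot)$. Using \eqref{basic} and $\tr S=0$, we find
\begin{equation}\label{div2}
\begin{split}
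\Div(AY+HY)&=w^q\Big(\Ric_X(\nu,e)+\langle A,S\rangle+\eps\langle Ae+He,Se\rangle\Big)\\
&=w^q\Big(\Ric_X(\nu,e)+\langle E,S\rangle-\frac{3H}{2}\langle Se,e\rangle+\eps\langle Ee,Se\rangle\Big).
\end{split}
\end{equation}
When we add $\frac{3H}2$ times \eqref{div1} to $\eps$ times \eqref{div2}, the terms in $\langle Se,e\rangle$ cancel:
\[
\Div Z_\eps=\eps w^q\Big(\Ric_X(\nu,e)+\langle E,S\rangle+\eps\langle Ee,Se\rangle\Big).
\]
Since $\eps<1$ and $2\sqrt\eps\,|E||S|\le\eps|S|^2+|E|^2$, we conclude that
\[
|\Div Z_\eps|\le\eps w^q\big(|\Ric_X(\nu,e)|+2|E||S|\big)\le\sqrt\eps\,P_\eps .
\]
The second inequality follows from $Z_\eps=w^q\big(\frac{3H}{2}e+\eps Ee\big)$ and $|E|\le1+|E|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zeroflux}]
By the divergence theorem, Lemma \ref{field} and Proposition \ref{estimate},
\[
\Big|\int_U\langle Z_\eps,\nabla\eta_R^2\rangle\Big|=\Big|\int_U\eta_R^2\Div Z_\eps\Big|\le C\sqrt\eps .
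\]
The contribution of $U\setminus T$ to the first integral has absolute value at most $\frac2R\int_U\chi^2|Z_\eps|$. The function $\chi^2|Z_\eps|$ is integrable, by Lemma \ref{field} and Propositions \ref{harmonic} and \ref{estimate}. Letting $R\to\infty$ with $\eps$ fixed, we obtain
\[
\Big|\int_T\langle Z_\eps,\nabla\chi^2\rangle\Big|\le C\sqrt\eps .
\]
As $\eps\to0$, the fields $Z_\eps$ converge to $\frac{3H}{2}\nabla u$ pointwise and boundedly on the compact set $T$. By \eqref{flux}, it follows that $\frac{3H}{2}F=0$. Since $H>0$, the proposition is proved.
\end{proof}

\subsection{From finite volume to compactness}

The last ingredient is a theorem of K. Frensel. We include its standard proof.

\begin{teo}[\textit{cf.} \cite{Frensel}]\label{volume}
A complete non-compact CMC hypersurface $M$ immersed in a six-manifold $X$ of bounded geometry has infinite volume.
\end{teo}

\begin{proof}
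Let $p\in M$, and let $r$ be the distance in $X$ to the image of $p$. By Hessian comparison, there are constants $r_0,c>0$, depending only on $X$, such that on $\{r<2r_0\}$ the function $r^2/2$ is smooth and its Hessian is at least $(1-cr)\,\mathrm{Id}$. Let $h$ be the pullback of $r^2/2$ to $M$. On an intrinsic ball $B_s(p)$ with $s\le r_0$ we have $r\le s$. Hence $|\nabla h|\le s$ and $\Delta h\ge5-bs$ on this ball, where $b:=5c+|H|$.

Let $m(s)$ be the volume of $B_s(p)$. The divergence theorem and the coarea formula give $(5-bs)\,m(s)\le s\,m'(s)$ for almost every $s\le r_0$. Thus $e^{bs}s^{-5}m(s)$ is non-decreasing. Its limit at $s=0$ is the volume of the unit ball of $\mathbb R^5$, so $m(r_0)$ has a positive lower bound independent of $p$. Being complete and non-compact, $M$ contains infinitely many disjoint balls of radius $r_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
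There is nothing to prove if $M$ is compact. Otherwise we are in the setting of Section \ref{sec:setting}. Proposition \ref{zeroflux} gives $F=0$, so $M$ has finite volume by Proposition \ref{harmonic}. If $X$ has bounded geometry, this contradicts Theorem \ref{volume}, and the non-compact case does not occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The product $N^k\times\mathbb{R}^{6-k}$ has non-negative sectional curvature, and it has bounded geometry because $N$ is closed. If $M$ is not minimal, it is compact by Theorem \ref{thmB}.
\end{proof}

\end{document}
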